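\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\vp}{\varphi}
\newcommand{\im}{\mathrm{i}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\lca}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\unm}{\tfrac{1}{2}}
\newcommand{\unc}{\tfrac{1}{4}}
\newcommand{\Sl}{\mathrm{SL}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ricci}{Ric}
\DeclareMathOperator{\Diag}{Dg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ima}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
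\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Laplacian solitons]{Laplacian solitons: a short proof and two corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lauret's theorem on shrinking, steady and expanding closed Laplacian solitons on solvable Lie groups. The $G_2$-structure splits into three forms which are rescaled by automorphisms, and this gives the soliton equation and the flow at once. Two points of the original need correction. The shrinking solutions converge to zero only after pull-back by automorphisms. Also, the steady member of the original family has no compact quotient, so we replace it by one that does.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\vp$ be a closed $G_2$-structure on a $7$-manifold $M$. Its torsion is the $2$-form $\tau=-\ast d\ast\vp$, and its Hodge Laplacian is $\Delta\vp=d\tau$. One calls $\vp$ a {\it Laplacian soliton} (LS) if
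$$
\Delta\vp=c\vp+\lca_X\vp
$$
for a constant $c$ and a complete vector field $X$. The soliton is {\it shrinking} for $c<0$, {\it steady} for $c=0$ and {\it expanding} for $c>0$. One calls $\vp$ {\it extremally Ricci-pinched} (ERP) if
$$
d\tau=\tfrac16|\tau|^2\vp+\tfrac16\ast(\tau\wedge\tau).
$$
The name comes from a result of Bryant on the scalar curvature $R$ and the Ricci curvature $\Ricci$ of the induced metric.

\begin{theorem}\cite[Corollary 3]{Bry}\label{bryant}
On a compact manifold, every closed $G_2$-structure satisfies $\int R^2\leq 3\int|\Ricci|^2$, with equality exactly when it is ERP.
\end{theorem}

Compact manifolds carry no shrinking solitons \cite{Lin}. Lauret \cite[Theorem 1.2]{LS} showed that solvable Lie groups do carry them, and that the functional $F:=R^2/|\Ricci|^2$ can exceed $3$ there. Further shrinking solitons were later found in \cite{Ncl,Fwd,HskNrd}. We prove his theorem in the following form.

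\begin{theorem}\label{main}
There are pairwise non-isomorphic solvable Lie groups $G_a$, $a\in[\unc,\infty)$, with left-invariant closed $G_2$-structures having the following properties.
\begin{itemize}
\item[(i)] For $a<1$, $G_a$ is a shrinking LS, and its Laplacian flow $\vp(t)$ becomes singular at a finite time $T$. Put $\alpha=\frac{3a}{2(1+2a)}\in[\unc,\unm)$. As $t\to T$, the restriction of $\vp(t)$ to a certain $3$-dimensional subgroup tends to zero at the rate $(T-t)^\alpha$. So does the whole of $\vp(t)$, after pull-back by suitable automorphisms fixing that subgroup pointwise.

\item[(ii)] $G_1$ is a steady LS and is ERP. It has a compact quotient $M$, locally equivalent to $G_1$ and hence ERP. The Laplacian flow on $M$ is eternal and locally self-similar, in the sense that its lift to $G_1$ is self-similar.

\item[(iii)] For $a>1$, $G_a$ is an expanding LS.

\item[(iv)] $F$ is a strictly decreasing function of $a$, with $F(\unc)=\frac{81}{17}$, $F(1)=3$ and $F(a)\to1$ as $a\to\infty$.
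\end{itemize}
\end{theorem}

We depart from \cite{LS} in two places, and both departures are forced.

\begin{itemize}
\item It is asserted there that $\vp(t)$ itself tends to zero. We do not prove this, because it is false for every closed Laplacian flow (Remark \ref{nozero}). Part (i) is a corrected version with the same exponent. All the other assertions of the theorem are proved as stated in \cite{LS}.

\item Write $S_a$ for the groups used in \cite{LS}. The structure on $S_1$ is equivalent to Bryant's ERP example, which has no compact quotient, contrary to what is stated in \cite{LS} and elsewhere (Proposition \ref{noquot}). We therefore take $G_a=S_a$ for $a\ne1$, and for $G_1$ we take the other ERP example of that paper, the group $G_J$ of \cite[Example 4.7]{LS}. Our family is thus not continuous at $a=1$. The continuous family $S_a$ is shown to have every property in Theorem \ref{main} except the compact quotient.
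\end{itemize}

The original proof uses the Ricci curvature and the torsion to compute an operator $Q_{d\tau}$ representing $\Delta\vp$. It then splits a derivation off this operator and applies the theory of homogeneous solitons in \cite{LF}. Here the soliton property and the flow are read off from the differentials of three $2$-forms, and curvature enters only in part (iv). The compact quotient comes from three solutions of Pell equations. Apart from basic facts on $G_2$-structures, the proof quotes only the standard Ricci formula for Lie groups and Theorem \ref{bryant}.

The groups and the $G_2$-structures are Lauret's, as are the values of their torsion and curvature and the idea of producing solitons from automorphisms. A similar ansatz with three $2$-forms is used in cohomogeneity one in \cite{HskNrd}. That $G_J$ has a lattice is due to Kath and Lauret \cite{KthLrt}. Ours is a version of their construction for the field $\QQ(\sqrt2,\sqrt3)$, which they also use, with units chosen so that their independence is evident. References to \cite{LS} follow the numbering of the arXiv version.

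\section{Preliminaries}\label{prelim}

\subsection{$G_2$-structures on Lie groups}
Each group below is simply connected and comes with a basis $e_1,\dots,e_7$ of its Lie algebra. We abbreviate $e^i\wedge e^j$ to $e^{ij}$, and so on, and put
$$
z_1=e^1+\im e^2,\quad z_2=e^3+\im e^4,\quad z_3=e^5+\im e^6,\quad \rho^++\im\rho^-=z_1\wedge z_2\wedge z_3.
$$
Thus $\rho^+=e^{135}-e^{146}-e^{236}-e^{245}$. We always use the standard left-invariant $G_2$-structure, for which the basis is oriented and orthonormal:
\begin{equation}\label{phi}
\vp=e^{127}+e^{347}+e^{567}+\rho^+,\qquad \ast\vp=e^{1234}+e^{1256}+e^{3456}+\rho^-\wedge e^7.
\end{equation}
On left-invariant forms the Laplacian flow $\partial_t\vp(t)=\Delta\vp(t)$ is an ODE, and by the flow of $\vp$ we mean its unique left-invariant solution.

Define $H$ by $\la H,X\ra=\tr\ad X$. By \cite[Corollary 7.38]{Bss},
\begin{equation}\label{ric}
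\begin{split}
\la\Ricci X,X\ra={}&-\unm\sum_i|[X,e_i]|^2+\unm\sum_{i<j}\la[e_i,e_j],X\ra^2\\
&-\unm\tr(\ad X)^2-\la[H,X],X\ra.
\end{split}
\end{equation}

\subsection{Self-similar solutions}
The following is the usual passage from solitons to self-similar solutions, in the form we need.

\begin{lemma}\label{sol}
Let $\vp=\sum\phi_i$ be a closed $G_2$-structure, written as a finite sum of $3$-forms. Suppose that there are constants $c,k_i$ and a one-parameter group of diffeomorphisms $f_s$ with
$$
\Delta\vp=\sum k_i\phi_i,\qquad f_s^*\phi_i=e^{(k_i-c)s}\phi_i.
$$
Then $\vp$ is a LS with constant $c$. For $1+\frac23ct>0$, the Laplacian flow is solved by
$$
\vp(t)=e^{cs}f_s^*\vp=\sum e^{k_is}\phi_i,
$$
where $e^{2cs/3}=1+\frac23ct$ if $c\neq 0$, and $s=t$ if $c=0$.
\end{lemma}

\begin{proof}
If $X$ generates $f_s$, then $\lca_X\vp=\sum(k_i-c)\phi_i=\Delta\vp-c\vp$. Multiplying a $G_2$-structure by $\kappa>0$ multiplies its metric by $\kappa^{2/3}$ and the operator $\Delta$ by $\kappa^{-2/3}$. So the Laplacian of $\vp(t)$ in its own metric is
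$$
e^{cs/3}f_s^*\Delta\vp=e^{-2cs/3}\sum k_ie^{k_is}\phi_i.
$$
This equals $\partial_t\vp(t)$, since $ds/dt=e^{-2cs/3}$.
\end{proof}

\section{Laplacian solitons}\label{solitons}

\begin{example}\label{Sa} ({\it The solitons $S_a$})
For $a\geq\unc$ put $p=2a$ and $q=1-2a$, so that $p+q=1$. Let $\hg=\la e_1,\dots,e_6\ra$ be the $2$-step nilpotent Lie algebra with
$$
[e_1,e_4]=[e_2,e_3]=-e_5,\qquad [e_2,e_4]=-[e_1,e_3]=e_6.
$$
Extend it by the derivation $\ad e_7=\unm\Diag(p,p,q,q,1,1)$ to a solvable Lie algebra $\sg_a$, with group $S_a$. The structure equations are $de^7=0$ and
$$
dz_1=\tfrac p2z_1\wedge e^7,\qquad dz_2=\tfrac q2z_2\wedge e^7,\qquad dz_3=\unm z_3\wedge e^7+\im\,\bar z_1\wedge\bar z_2.
$$
For any $\zeta,\xi\in\CC^*$ they are preserved by
\begin{equation}\label{aut}
(z_1,z_2,z_3,e^7)\longmapsto(\zeta z_1,\ \xi z_2,\ \overline{\zeta\xi}\,z_3,\ e^7),
\end{equation}
which therefore defines an automorphism of $S_a$. Split $\vp=\phi_1+\phi_2+\phi_3$, where
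$$
\phi_1=e^{127},\qquad\phi_2=e^{347},\qquad\phi_3=e^{567}+\rho^+.
$$
The automorphism \eqref{aut} multiplies these forms by $|\zeta|^2$, $|\xi|^2$ and $|\zeta\xi|^2$, respectively. Since $e^{12}=\frac\im2z_1\wedge\bar z_1$, and likewise for $e^{34}$ and $e^{56}$, the structure equations give
\begin{equation}\label{key}
de^{12}=-p\,\phi_1,\qquad de^{34}=-q\,\phi_2,\qquad de^{56}=-\phi_3.
\end{equation}
In particular, $\vp=(e^{12}+e^{34})\wedge e^7-de^{56}$ is closed. We also have $e^{12}\wedge\rho^+=e^{34}\wedge\rho^+=0$ and
$$
d\rho^-\wedge e^7=\Ima(\im\,z_1\wedge z_2\wedge\bar z_1\wedge\bar z_2)\wedge e^7=4e^{12347}.
$$
Hence \eqref{phi} and \eqref{key} yield
\begin{align*}
d\ast\vp&=-(1+q)e^{34567}-(1+p)e^{12567}+(4-p-q)e^{12347},\\
\tau&=(1+q)e^{12}+(1+p)e^{34}-3e^{56},\\
\Delta\vp&=-p(1+q)\phi_1-q(1+p)\phi_2+3\phi_3.
\end{align*}
Call the last three coefficients $k_1,k_2,k_3$, and set
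$$
c:=k_1+k_2-k_3=-2(1+p)(1+q)=4(a-1)(1+2a).
$$
Let $f_s$ be \eqref{aut} with $\zeta=e^{(k_1-c)s/2}$ and $\xi=e^{(k_2-c)s/2}$. The choice of $c$ makes $|\zeta\xi|^2=e^{(k_3-c)s}$, so Lemma \ref{sol} applies. Thus $S_a$ is a LS, which is shrinking for $a<1$, steady for $a=1$ and expanding for $a>1$.

For $a=1$ we have $\tau=3(e^{34}-e^{56})$, $|\tau|^2=18$, $\ast(\tau\wedge\tau)=-18e^{127}$ and $d\tau=3(\vp-e^{127})$. So $S_1$ is ERP.
\end{example}

\begin{example}\label{sing} ({\it The finite-time singularity})
Let $a<1$, $T=-\frac{3}{2c}$ and $u=1-t/T$. By Lemma \ref{sol},
\begin{equation}\label{flow}
\vp(t)=u^\alpha\phi_1+u^\beta\phi_2+u^\gamma\phi_3,\qquad(\alpha,\beta,\gamma)=\tfrac{3}{2c}(k_1,k_2,k_3).
\end{equation}
The metric at time $t$ is isometric to $u$ times the initial one. Its torsion therefore has squared norm $|\tau|^2/u$, which blows up as $t\to T$.

The exponent $\alpha=\frac{3p}{4(1+p)}=\frac{3a}{2(1+2a)}$ runs through $[\unc,\unm)$. On the subgroup with Lie algebra $\la e_1,e_2,e_7\ra$, $\vp(t)$ restricts to $u^\alpha e^{127}$. Let $h_t$ be the automorphism \eqref{aut} with $\zeta=1$ and $\xi=u^{(\alpha-\gamma)/2}$, which fixes this subgroup pointwise. Since $\alpha+\beta-\gamma=\frac32$,
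$$
h_t^*\vp(t)=u^\alpha(\phi_1+\phi_3)+u^{3/2}\phi_2.
$$
Measured in the initial metric, this tends to zero exactly at the rate $(T-t)^\alpha$.
\end{example}

\begin{remark}\label{nozero}
In \eqref{flow} we have $\gamma=\frac{9}{2c}<0$, so $\vp(t)$ itself is unbounded. In fact, any closed Laplacian flow satisfies $\partial_t\vol=\frac13|\tau|^2\vol$ \cite[Section 6]{Bry}, so it cannot tend to zero at any point as $t$ increases. The rate after pull-back depends on the automorphisms chosen: using $f_s^{-1}$ gives $(T-t)^{3/2}$.
\end{remark}

\begin{example}\label{F} ({\it Isomorphism classes and the functional $F$})
For $X\in re_7+\hg$, the map $\ad X$ is triangular in the basis $e_7,e_1,\dots,e_6$, with the same diagonal as $r\ad e_7$. Hence
$$
\tr\ad X=2r,\qquad\tr(\ad X)^2=(1-pq)r^2.
$$
So $\sg_a$ is not unimodular, and $pq=2a(1-2a)$ is an isomorphism invariant. As $pq$ strictly decreases for $a\geq\unc$, the groups $S_a$ are pairwise non-isomorphic.

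The automorphisms \eqref{aut} with $|\zeta|=|\xi|=1$ are isometries. Under them $\la e_1,e_2\ra$, $\la e_3,e_4\ra$, $\la e_5,e_6\ra$ and $\RR e_7$ are irreducible and pairwise inequivalent, so $\Ricci$ is a scalar on each. Evaluating \eqref{ric}, with $H=2e_7$, at $e_1,e_3,e_5,e_7$ gives the four scalars:
\begin{align*}
-(1+\tfrac{p^2}{8})+\tfrac{p^2}{8}-p&=-1-p, & -(1+\tfrac{q^2}{8})+\tfrac{q^2}{8}-q&=-1-q,\\
-\tfrac18+(1+\tfrac18)-1&=0, & -\unm(1-pq)-\unm(1-pq)&=pq-1.
\end{align*}
In terms of $x:=3-pq$, we get $R=-(x+4)$ and $|\Ricci|^2=x^2+2$. Therefore
$$
F=\frac{(x+4)^2}{x^2+2},\qquad\frac{dF}{dx}=\frac{4(x+4)(1-2x)}{(x^2+2)^2}.
$$
As $a$ runs from $\unc$ to $\infty$, $x$ increases strictly from $\frac{11}4$ to $\infty$, and $x=5$ at $a=1$. So $F$ strictly decreases from $\frac{81}{17}$ towards $1$, and equals $3$ at $a=1$.
\end{example}

\begin{example}\label{GJ} ({\it A steady ERP soliton with a compact quotient})
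Let $V$ be the algebra of real diagonal $4\times4$ matrices, with standard basis $e_3,\dots,e_6$, and put
$$
A_7=\Diag(1,1,-1,-1),\qquad A_1=\Diag(1,-1,1,-1),\qquad A_2=A_7A_1.
$$
Let $G_J=\RR^3\ltimes V$, where $x_7e_7+x_1e_1+x_2e_2\in\RR^3$ acts as multiplication by $\exp(\sum x_iA_i)$. This group is solvable and unimodular, and $e^7,e^1,e^2,e^{3456}$ are closed. The self-dual and anti-self-dual forms on $V$,
$$
\omega_7^\pm=e^{34}\pm e^{56},\qquad\omega_1^\pm=e^{35}\mp e^{46},\qquad\omega_2^\pm=-e^{36}\mp e^{45},
$$
satisfy $d\omega_i^\pm=-2e^i\wedge\omega_i^\mp$. With $\sigma=\sum\omega_i^-$, formula \eqref{phi} reads
\begin{align*}
\vp&=e^{127}+\textstyle\sum e^i\wedge\omega_i^+=e^{127}-\unm d\sigma,\\
\ast\vp&=e^{3456}+e^{12}\wedge\omega_7^++e^{27}\wedge\omega_1^++e^{71}\wedge\omega_2^+.
\end{align*}
So $d\vp=0$ and $d\ast\vp=-2e^{127}\wedge\sigma$, whence
$$
\tau=-2\sigma,\quad|\tau|^2=24,\quad\ast(\tau\wedge\tau)=-24e^{127},\quad d\tau=4(\vp-e^{127}).
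$$
Thus $\vp$ is ERP. Apply Lemma \ref{sol} to the two summands $e^{127}$ and $\vp-e^{127}$, with $c=0$ and $f_s$ the automorphism dilating $V$ by $e^{2s}$. It shows that $\vp$ is a steady LS, with flow
\begin{equation}\label{eternal}
\vp(t)=f_t^*\vp=e^{127}+e^{4t}(\vp-e^{127}),\qquad t\in\RR.
\end{equation}

The matrices $I,A_7,A_1,A_2$ form a basis of $V$, and $A_i^2=I$. Hence
$$
\Lambda=\ZZ I+\ZZ\sqrt2A_7+\ZZ\sqrt3A_1+\ZZ\sqrt6A_2
$$
is both a lattice and a subring of $V$. Choose $t_7,t_1,t_2>0$ with hyperbolic cosines $3,2,5$. Then the matrices $\exp(\pm t_iA_i)$ are
$$
3I\pm2\sqrt2A_7,\qquad2I\pm\sqrt3A_1,\qquad5I\pm2\sqrt6A_2.
$$
They lie in $\Lambda$, so they preserve it. Therefore $\Gamma=(\ZZ t_7e_7+\ZZ t_1e_1+\ZZ t_2e_2)\ltimes\Lambda$ is a discrete cocompact subgroup of $G_J$.

The forms \eqref{eternal} are left-invariant, so they descend to the compact manifold $M=\Gamma\backslash G_J$. There they give an eternal, locally self-similar flow starting at an ERP structure. Finally, $R$ and $|\Ricci|$ are constant on $M$, and $R=-\unm|\tau|^2\neq0$ by \cite[(4.37)]{Bry}. So $F=3$ by Theorem \ref{bryant}.
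\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Take $G_a=S_a$ for $a\ne1$ and $G_1=G_J$. The $S_a$ are pairwise non-isomorphic, and $G_J$ is the only unimodular group in the family. Parts (i) and (iii) are Examples \ref{Sa} and \ref{sing}, and part (ii) is Example \ref{GJ}. Part (iv) follows from Example \ref{F}, since $F=3$ on both $S_1$ and $G_J$.
\end{proof}

\section{Compact quotients of Bryant's example}\label{quot}

This section explains why $S_1$ had to be replaced. It is not used in the proof of Theorem \ref{main}.

Up to scaling, $(S_1,\vp)$ is equivalent to Bryant's invariant structure on $B=(\Sl_2(\CC)\ltimes\CC^2)/\SU(2)$; see \cite[Remark 6.7]{ClyIvn} or \cite[Example 4.13]{LS}. The formulas in \cite[Example 1]{Bry} and \cite[Example 3.9]{LS} describe this structure as follows. The tangent space at the origin is an orthogonal sum $P\oplus\CC^2$, where $P$ is the space of traceless Hermitian matrices. We have
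$$
\vp=v^1\wedge v^2\wedge v^3+\textstyle\sum v^i\wedge\beta_i,
$$
where the $v^i$ are a basis of $P^*$ and the $\beta_i$ are a basis of the primitive real $(1,1)$-forms on $\CC^2$. The torsion $\tau$ is a nonzero multiple of the K\"ahler form of $\CC^2$.

The compact quotient in \cite[Example 3.9]{LS} is built from a cocompact discrete subgroup of $\Sl_2(\CC)$ preserving a lattice in $\CC^2$. No such subgroup exists, by the easy direction of Mahler's compactness criterion.

\begin{lemma}\label{mahler}
Let $N\subset\Gl_2(\CC)$ be a closed subgroup containing $\Sl_2(\CC)$. Suppose that $N=C\Gamma_0$, with $C$ compact and $\Gamma_0$ a subgroup. Then $\Gamma_0$ preserves no lattice $L\subset\CC^2$.
\end{lemma}

\begin{proof}
Otherwise, for $0\ne v\in L$, the orbit $Nv=\CC^2\smallsetminus\{0\}$ would lie in $C(L\smallsetminus\{0\})$, which is bounded away from $0$.
\end{proof}

To exclude all other constructions we use a theorem of Mostow \cite{Mst}; see also \cite{Gng}. It says that if the Levi factor of a connected Lie group has no compact factors, then every lattice of the group meets the nilradical in a lattice of the nilradical.

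\begin{proposition}\label{noquot}
No discrete group of automorphisms of $(B,\vp)$ has compact quotient.
\end{proposition}

\begin{proof}
Let $N=\{h\in\Gl_2(\CC):|\det h|=1\}$. Unit scalars act trivially on $P$ and fix the $\beta_i$. So $N\ltimes\CC^2$ acts transitively on $B$, preserving $\vp$, with isotropy $\U(2)$.

An automorphism of $\vp$ fixing the origin preserves the metric and $\tau$. Its differential therefore preserves $P=\ker\tau$ and is unitary on $\CC^2$. After composing with an element of $\U(2)$, we may assume that the differential is the identity on $\CC^2$. It then fixes the $\beta_i$, and hence the $v^i$. An isometry of $B$ is determined by its $1$-jet at a point, so $N\ltimes\CC^2$ is the full automorphism group.

A discrete group $\Gamma$ with $\Gamma\backslash B$ compact is thus a cocompact lattice in $N\ltimes\CC^2$. This group is connected, with Levi factor $\Sl_2(\CC)$ and nilradical $\CC^2$. By Mostow's theorem, $\Gamma\cap\CC^2$ is a lattice in $\CC^2$. It is preserved by the projection of $\Gamma$ to $N$, which contradicts Lemma \ref{mahler}.
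\end{proof}

The proposition concerns Bryant's example only. It does not apply to the compact ERP manifolds of Kath and Lauret \cite{KthLrt} or of Ball \cite{Bll}, which have other local models. We leave the following open.

\begin{question}
Can the family in Theorem \ref{main} be chosen to be continuous at $a=1$?
\end{question}

\end{document}
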